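\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\title{The largest coset in a sumset at density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green asked how large a coset must lie in $A+A$ when $A\subseteq\F_2^n$ has a given density.
We find the exact answer at density $\tfrac12-K/\sqrt n$: if $\sqrt{2\pi}K$ is not an integer
and $n>n_0(K)$, then the best codimension that can be guaranteed is $\lceil\sqrt{2\pi}K\rceil$.
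Thus Ruzsa's niveau sets are asymptotically extremal in this range.
More generally, we show that for fixed $d$ Harper's vertex isoperimetric inequality remains true,
with the same leading constant, when the Hamming ball of radius $d$ is replaced by
any set that meets every coset of codimension $d$.
\end{abstract}

\section{Introduction}

Let $G=\F_2^n$ and let $\mu$ be the uniform measure on $G$. Given $A\subseteq G$ of density
$\alpha=\mu(A)$, how large a coset (affine subspace) must the sumset $A+A$ contain?
Green~\cite{Green2005} posed this as a model for the problem of long arithmetic progressions in sumsets,
and it is Problem~51 in his list~\cite{GreenList}. If $\alpha>\frac12$ then $A+A=G$.
For $\alpha\le\frac12$, Sanders~\cite{Sanders2011} found a subspace of dimension $\Omega(\alpha n)$,
improving a bound of Green. In the other direction, Ruzsa's niveau sets~\cite{Ruzsa1991},
which in this setting are Hamming balls, show that codimension of order $\sqrt n$ may be necessary.
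Green suggested that the truth is nearer to this construction; see \cite{JK2026} for a recent account.

The first transition occurs at $\alpha=\frac12-K/\sqrt n$ with $K$ constant.
Here Sanders~\cite{Sanders2011} showed that codimension $1$ suffices if $K\le2^{-9}$.
For larger $K$ his upper bound on the codimension is $O(n/\log n)$, whereas niveau sets only force $\Omega(K)$.
He asked whether $A+A$ contains a subspace of codimension $O_K(1)$, remarking that a linear bound may be hard to prove.

There has been much recent progress on a different problem at density $\frac12$.
Using a concentration inequality of Gillott~\cite{Gillott2026}, and an application of Pl\"unnecke's inequality
due to Han and Wang, Keevash~\cite{Keevash2026} showed that 3AP-intersecting families have density
bounded away from $\frac12$. We follow the same route, with a new concentration inequality,
to solve Green's problem throughout the transition.

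Call $T\subseteq G$ \emph{$d$-blocking} if it meets every coset of codimension $d$.
Let $I=\Phi'\circ\Phi^{-1}$ be the Gaussian isoperimetric profile, where $\Phi$ is the standard normal
distribution function and $I(0)=I(1)=0$. We recall that $I$ is continuous and concave,
$II''=-1$ on $(0,1)$, and the maximum of $I$ is $I(\frac12)=1/\sqrt{2\pi}$.

\begin{theorem}\label{thm:main}
For all $d\in\mathbb N$ and $\delta>0$ there is $n_0$ such that if $n>n_0$,
$T\subseteq G$ is $d$-blocking and $A\subseteq G$ has density $\alpha$, then
\[
 \mu(A+T)\ge\alpha+\frac{2d\,I(\alpha)-\delta}{\sqrt n}.
\]
\end{theorem}

\begin{corollary}\label{cor:coset}
For fixed $d$, the largest density of a set $A\subseteq G$ such that $A+A$ contains no coset of codimension $d$ is
\[
 \frac12-\frac{d+o(1)}{\sqrt{2\pi n}}.
\]
Hence if $K>0$, $\sqrt{2\pi}K\notin\mathbb Z$ and $n>n_0(K)$, then the largest dimension of a coset guaranteed in $A+A$
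when $\mu(A)\ge\frac12-K/\sqrt n$ is exactly $n-\lceil\sqrt{2\pi}K\rceil$.
\end{corollary}

Both results are sharp because of Hamming balls. A coset of codimension $d$ contains a vector with at most $d$ ones
and a vector with at most $d$ zeros, as we may prescribe some $n-d$ of the coordinates.
So the ball $T$ of radius $d$ about $0$ is $d$-blocking. For this $T$, Theorem~\ref{thm:main} is the asymptotic form
of Harper's theorem~\cite{Harper1966}, and it is tight when $A$ is a ball.
For the corollary, choose $n'\in\{n-1,n\}$ with $n'-d$ odd, and let $A$ consist of all vectors
with at most $(n'-d-1)/2$ ones among the first $n'$ coordinates.
Then $\mu(A)=\frac12-(d+o(1))/\sqrt{2\pi n}$, and every vector in $A+A$ has more than $d$ zeros.

We stress that $d$ and $K$ are fixed, so Green's problem for a fixed density below $\frac12$ is not settled here.
Also, our cosets need not contain $0$, and we do not determine the corresponding constant for linear subspaces,
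in terms of which Sanders phrased his question.

\section{Proof strategy}

Suppose that $A+A$ contains no coset of codimension $d\ge1$. Then $T=G\setminus(A+A)$ is $d$-blocking and $A+T$ is disjoint from $A$.
So Theorem~\ref{thm:main} gives $1-2\alpha\ge(2dI(\alpha)-o(1))/\sqrt n$, which implies the upper bound in Corollary~\ref{cor:coset}.
We are thus left with an isoperimetric problem in the Cayley graph generated by $T$.
Translating $T$, we assume from now on that $0\in T$.

As in \cite{Keevash2026}, we use Pl\"unnecke's inequality to pass from $T$ to an iterated sumset,
and then apply concentration of measure. Sanders~\cite{Sanders2011} already used this combination for codimension $1$,
where $T$ contains a basis and one can quote concentration in the cube.
That gives the same bound for every $d$. To gain a factor $d$ we need a substitute for Gillott's inequality
that does not refer to coordinates.

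We call $g:G\to[0,1]$ \emph{$\Lambda$-smooth} if $|g(x+t)-g(x)|\le\Lambda/\sqrt n$ for all $x\in G$ and $t\in T$.
We write
\[
 \osc(g)=\E_x\Bigl(\max_{t\in T}g(x+t)-\min_{t\in T}g(x+t)\Bigr),
\]
so that $\osc(g)\le2\Lambda/\sqrt n$ for such $g$.
Our substitute is the following analogue of Bobkov's inequality~\cite{Bobkov1997}.

\begin{lemma}\label{lem:conc}
Fix $d\in\mathbb N$ and $\Lambda,\delta>0$. If $n$ is large, $T$ is $d$-blocking and $g$ is $\Lambda$-smooth, then
\[
 I(\E g)\le\E I(g)+\frac{\sqrt n}{4d}\osc(g)+\delta .
\]
\end{lemma}

Smooth functions will come from sets that grow slowly under repeated addition of $T$.
Pl\"unnecke's inequality provides such a set, and we enlarge it in case it is very small.

\begin{lemma}\label{lem:plunnecke}
Suppose $\mu(A+T)\le R\mu(A)$, $k\in\mathbb N$ and $0<b\le\mu(A)/2$. Then there is $Y\subseteq G$ with
$b/2\le\mu(Y)\le\mu(A)$ and
\[
 \mu(Y+kT)-\mu(Y)\le\frac{R^k-1}{1-b}\,\mu(Y).
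\]
\end{lemma}

\begin{proof}
By Pl\"unnecke's inequality \cite[Corollary 6.28]{TV2006} there is a nonempty $X\subseteq A$ with
$\mu(X+kT)\le R^k\mu(X)$. Put $\beta=\mu(X)$. If $\beta\ge b$ take $Y=X$.
Otherwise let $M=\lceil b/\beta\rceil$, so that $b\le M\beta\le2b$.
A union of $M$ random translates of $X$ has expected density $1-(1-\beta)^M\ge(1-b)M\beta$.
Let $Y$ be such a union with at least this density. Then $(Y+kT)\setminus Y$ is covered by $M$ translates
of $(X+kT)\setminus X$, so has density at most $(R^k-1)M\beta$.
\end{proof}

Like Gillott's inequality, Lemma~\ref{lem:conc} is proved by a martingale that is steered adaptively.
At each step we choose a direction $w$ and replace $g$ by the maximum or minimum of $g(x)$ and $g(x+w)$.
This changes $\E g$ by $\pm\iota_w(g)$, where
\[
 \iota_w(g)=\tfrac12\E|D_wg|,\qquad D_wg(x)=g(x+w)-g(x).
\]
The factor $d$ comes from the next lemma, which finds many directions that are $d$ times cheaper than a step in $T$.
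For a subspace $W$, let $g_W(x)=\E_{w\in W}\,g(x+w)$. We call $w$ a \emph{period} of $g$ if $D_wg=0$.

\begin{lemma}\label{lem:directions}
For all $\Lambda,v>0$ there is $c>0$ such that the following holds for all $d\in\mathbb N$, $\eta,\theta>0$ and sufficiently large $n$.
Let $T$ be $d$-blocking and let $g$ be $\Lambda$-smooth with $\Var g\ge v$.
Then there is a subspace $W$, containing all periods of $g$, such that $\E(g-g_W)^2\le\theta$
and there are at least $cn$ vectors $w$, linearly independent modulo $W$, with
\begin{equation}\label{eq:cheap}
 \iota_w(g_W)\le\frac{\osc(g_W)}{4d}+\frac{\eta}{\sqrt n}.
\end{equation}
\end{lemma}

It is essential that $c$ does not depend on $\theta$.
Lemmas~\ref{lem:conc} and~\ref{lem:directions} are proved in the two sections that follow.
Assuming them, we can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose not. Then there is a sequence of examples with $n\to\infty$ such that $\mu(A)\to\alpha$ and
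$\sqrt n\,(\mu(A+T)-\mu(A))\to\kappa$, where $0\le\kappa<2dI(\alpha)$. In particular $0<\alpha<1$.

Fix $0<b<\alpha/3$ and $\lambda>0$. Apply Lemma~\ref{lem:plunnecke} with $k=\lceil\lambda\sqrt n\rceil+1$ and $R=\mu(A+T)/\mu(A)$.
Writing $y=\mu(Y)$ and $u=\mu(Y+kT)-y$, we have
\[
 u\le\frac{e^{\lambda\kappa/\alpha}-1}{1-b}\,y+o(1).
\]
Let $g$ equal $1$ on $Y+T$, equal $(k-j)/(k-1)$ on $(Y+jT)\setminus(Y+(j-1)T)$ for $2\le j\le k$, and vanish elsewhere.
Then $g$ is $(1/\lambda)$-smooth. If $x\in Y$ or $x\notin Y+kT$, then $g$ is identically $1$ or identically $0$ on $x+T$.
Therefore $y\le\E g\le y+u$, $\E I(g)\le u$ and $\osc(g)\le2u/(\lambda\sqrt n)$.
By Lemma~\ref{lem:conc},
\[
 I(\E g)\le u+\frac{u}{2d\lambda}+o(1).
\]
Let $n\to\infty$ and then $\lambda\to0$, along subsequences on which $y$ converges.
We obtain some $y\in[b/2,\alpha]$ with $I(y)\le\kappa y/(2d\alpha(1-b))$.
By concavity $I(y)/y\ge I(\alpha)/\alpha$, so $\kappa\ge2d(1-b)I(\alpha)$. This is a contradiction for small $b$.
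\end{proof}

\section{Proof of the concentration lemma}

Here we deduce Lemma~\ref{lem:conc} from Lemma~\ref{lem:directions}. Given $g$ and $w$, let
\[
 g^+(x)=\max\{g(x),g(x+w)\},\qquad g^-(x)=\min\{g(x),g(x+w)\}.
\]
This is the functional form of Dyson's transform, or of the union and intersection step of Frankl and R\"odl~\cite{FR1987}.
If $g$ is $\Lambda$-smooth then so are $g^\pm$. They have $w$ and all periods of $g$ as periods,
and $\E g^\pm=\E g\pm\iota_w(g)$. For any function $J$ and vector $w'$ we have
\begin{equation}\label{eq:sort}
\begin{aligned}
 \E J(g^+)+\E J(g^-)&=2\,\E J(g),\\
 \osc(g^+)+\osc(g^-)&\le2\osc(g),\\
 \iota_{w'}(g^+)+\iota_{w'}(g^-)&\le2\,\iota_{w'}(g).
\end{aligned}
\end{equation}
The first line is clear. For the second, put $g^*(x)=\max_{t\in T}g(x+t)$. Then $(g^+)^*=(g^*)^+$ and $(g^-)^*\le(g^*)^-$,
and minima are treated symmetrically. The third holds because sorting two pairs of reals does not increase their $\ell^1$ distance.

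Let $\eta=\delta/6$ and $J(y)=I(\rho+(1-2\rho)y)$, where $\rho>0$ is so small that $|I-J|\le\eta$ on $[0,1]$.
On $[0,1]$ we have $J>0$, $J''\ge-1/J$ and $|J''|,|J'''|\le C$ for some constant $C$.
A \emph{state} is a pair $(W,g)$, where $g$ is $\Lambda$-smooth and $W$ is a subspace consisting of periods of $g$.
Writing $m$ for the codimension of $W$, we define
\[
 h(g)=\frac{\osc(g)}{4d}+\frac{2\eta}{\sqrt n},\qquad
 F(W,g)=J(\E g)-\E J(g)-\sqrt m\,h(g)-\frac{\eta m}{n}.
\]
Note that $h(g)\le(\Lambda+2\eta)/\sqrt n$. It suffices to show that $F\le\eta$ for all states, as we can then take $W=\{0\}$.

Consider first a single step. Suppose that $F(W,g)>0$, $w\notin W$ and $\iota:=\iota_w(g)\le h:=h(g)$.
Move to one of the two states $(W+\langle w\rangle,g^\pm)$ uniformly at random.
Let $\bar F$ and $\bar h$ be the expected new values of $F$ and $h$, so that $\bar h\le h$ by \eqref{eq:sort}.
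As $F(W,g)>0$, the mean $a=\E g$ satisfies $J(a)>\sqrt m\,h$. By Taylor's theorem,
\[
 \frac{J(a+\iota)+J(a-\iota)}2\ge J(a)-\frac{\iota^2}{2J(a)}-C\iota^3\ge J(a)-\frac{h}{2\sqrt m}-\frac{\eta}{2n}
\]
for large $n$. Since $\sqrt m-\sqrt{m-1}\ge1/(2\sqrt m)$, we deduce that
\begin{equation}\label{eq:step}
 \bar F-F(W,g)\ge\frac{\eta}{2n}+\sqrt{m-1}\,(h-\bar h).
\end{equation}

By compactness, $F$ attains a maximum $F^*$ at some state $(W_0,g_0)$. Suppose for a contradiction that $F^*>\eta$.
As $J(\E g_0)-\E J(g_0)\le C\Var g_0$, we can apply Lemma~\ref{lem:directions} to $g_0$ with $v=\eta/C$,
and with $\theta$ sufficiently small in terms of $c,C,\Lambda,\eta$.
Let $W_1\supseteq W_0$ be the resulting subspace and let $g_1=(g_0)_{W_1}$.
Averaging preserves smoothness and the mean, and does not increase $\osc$.
By Taylor's theorem it increases $\E J(g_0)$ by at most $C\theta$. Hence $F(W_1,g_1)\ge F^*-C\theta$.

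Let $w_1,\dots,w_k$ be $k=\lfloor cn/2\rfloor$ of the vectors given by Lemma~\ref{lem:directions}.
We define random states $(W_j,g_j)$ for $j\le k+1$, writing $F_j=F(W_j,g_j)$ and $h_j=h(g_j)$.
If $F_j>0$ and $\iota_{w_j}(g_j)\le h_j$, then we make the above step in direction $w_j$; otherwise we keep the same state.
Note that $w_j\notin W_j$ and that all codimensions are at least $cn/2$.
Let $N$ be the number of steps made. Summing \eqref{eq:step} and using $F_{k+1}\le F^*$ gives
\begin{equation}\label{eq:total}
 \frac{\eta}{2n}\,\E N+\sqrt{cn/2}\,\bigl(h_1-\E h_{k+1}\bigr)\le C\theta .
\end{equation}

We now show that a constant proportion of the steps are made.
The sequence $\E h_j$ is non-increasing, so \eqref{eq:total} gives $\E h_j\ge h_1-\eta/(2\sqrt n)$ for small $\theta$.
By \eqref{eq:sort} and \eqref{eq:cheap}, we have $\E\,\iota_{w_j}(g_j)\le\iota_{w_j}(g_1)\le h_1-\eta/\sqrt n$.
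Thus $h_j-\iota_{w_j}(g_j)$ has mean at least $\eta/(2\sqrt n)$, and it never exceeds $(\Lambda+2\eta)/\sqrt n$. It follows that
\[
 \Prob\bigl(\iota_{w_j}(g_j)\le h_j\bigr)\ge2q,\qquad\text{where } q=\frac{\eta}{4(\Lambda+2\eta)}.
\]
Also $F^*-F_j$ is non-negative with mean at most $C\theta$, so $\Prob(F_j\le0)\le C\theta/\eta\le q$.
Therefore $\E N\ge qk$, which contradicts \eqref{eq:total} for small $\theta$. This proves Lemma~\ref{lem:conc}.

\section{Proof of the direction lemma}

We will take $W$ to be the annihilator of a random sample from the Fourier spectrum of $g$.
Modulo $W$, we find in $T$ a $d$-dimensional grid on which $g_W$ is nearly additive.
The oscillation is then shared between the $d$ axes, one of which must be cheap.
The kernels and petals below are in the spirit of the $\Delta$-system method~\cite{Furedi1983}.

\paragraph{The subspace.}
Let $\sigma$ be the measure on $G$ with $\sigma(\gamma)=\widehat g(\gamma)^2$ for $\gamma\ne0$ and $\sigma(0)=0$,
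where $\widehat g(\gamma)=\E_xg(x)(-1)^{\gamma\cdot x}$. Let $\nu=\sigma/\Var g$, which is a probability measure.
Write $S(w)=\{\gamma:\gamma\cdot w=1\}$ and $r=\Lambda^2$. By Parseval's identity $\E(D_wg)^2=4\sigma(S(w))$, so
\begin{equation}\label{eq:light}
 \sigma(S(t))\le\frac rn\quad\text{and}\quad\nu(S(t))\le\frac r{vn}\qquad\text{for all }t\in T.
\end{equation}
We take $c=v/(16r)$, and may assume that $\theta\le v/8$.

For linearly independent $\gamma_1,\dots,\gamma_d$, use the blocking property to fix $t(\gamma_1,\dots,\gamma_d)\in T$
having inner product $1$ with every $\gamma_i$. For dependent tuples put $t(\gamma_1,\dots,\gamma_d)=0$.
Each $\gamma\ne0$ lies in $S(t)$ for some $t\in T$, so $\nu(\gamma)\le r/(vn)$.
Hence $d$ independent samples from $\nu$ are linearly independent with probability $1-o(1)$.
Let $\mathbf t$ be the random element of $T$ obtained from such samples, and let $p_\gamma=\Prob(\gamma\in S(\mathbf t))$.

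We first discard the few $\gamma$ for which $p_\gamma$ is large.
Let $V$ be the annihilator of $\ell=\lceil\sqrt n\rceil$ independent copies of $\mathbf t$.
By \eqref{eq:light}, we always have $\sigma(G\setminus V)=o(1)$, and
\[
 \E\sum_{\gamma\in V}\sigma(\gamma)p_\gamma^2=\sum_\gamma\sigma(\gamma)p_\gamma^2(1-p_\gamma)^\ell
 \le\frac1\ell\sum_\gamma\sigma(\gamma)p_\gamma\le rn^{-3/2}.
\]
Fix $V$ attaining this bound, and let $\sigma_0$ be the restriction of $\sigma$ to $V$.
For independent copies $\mathbf t,\mathbf t'$ we then have
\begin{equation}\label{eq:disjoint}
 \E\,\sigma_0\bigl(S(\mathbf t)\cap S(\mathbf t')\bigr)\le rn^{-3/2}.
\end{equation}

Now let each $\gamma$ arrive according to an independent Poisson process of rate $\sigma_0(\gamma)$.
Let $Z$ be the set of those that arrive by time $\tau=20n/\theta$, and let $W=Z^\perp$.
Then $W^\perp\subseteq V$, and $W$ contains all periods of $g$.
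The dimension of the span of the arrivals increases at a rate equal to the $\sigma_0$-measure of its complement.
This rate is non-increasing in time and the dimension is at most $n$, so $\E\,\sigma_0(G\setminus W^\perp)\le n/\tau=\theta/20$.
The Fourier transform of $g_W$ is the restriction of $\widehat g$ to $W^\perp$. So with probability at least $0.9$ we have
\begin{equation}\label{eq:loss}
 \E_x\bigl(g(x)-g_W(x)\bigr)^2=\sigma(G\setminus W^\perp)\le\theta .
\end{equation}

Call $w$ \emph{cheap} if $w\in T+T$ and \eqref{eq:cheap} holds. Let $U$ be the span of $W$ and the cheap vectors.
If $\dim(U/W)<cn$ then \eqref{eq:light} gives $\sigma(W^\perp\setminus U^\perp)\le2rc=v/8$,
and together with \eqref{eq:loss} this implies $\nu(U^\perp)\ge\frac34$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
 \Prob\bigl(\nu(U^\perp)\ge\tfrac34\bigr)\le\tfrac12 .
\end{equation}

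\paragraph{Kernels and petals.}
Let $R=\tau r/n=20r/\theta$ and $p=e^{-R}$. Choose an integer $s\ge\max\{3,1+\Lambda/\eta\}$, and put
\[
 \zeta=\frac{p^2}{2d(d+1)4^d},\qquad M=\lceil400dR/\zeta\rceil .
\]
Let $L>d/\zeta$ be an integer that is large in terms of all these constants, and let $n$ be large in terms of $L$.

Independently of $Z$, take independent samples $\gamma_{ij}$ from $\nu$ for $i\in[d]$ and $j\in[L]$.
For $\xi\in[L]^d$ let $t_\xi=t(\gamma_{1\xi_1},\dots,\gamma_{d\xi_d})$.
Call two tuples \emph{disjoint} if they differ in every coordinate.
Let $\Omega$ be the union of $S(t_\xi)\cap S(t_{\xi'})$ over all disjoint pairs $\xi,\xi'$.
Thus if $\gamma\notin\Omega$, any two members of $\mathcal F_\gamma=\{\xi:\gamma\in S(t_\xi)\}$ agree in some coordinate.

The \emph{kernel} $\Gamma_{ij}$ is the set of $\gamma\notin\Omega$ such that at least $\zeta L^{d-1}$ members of $\mathcal F_\gamma$ have $\xi_i=j$.
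By \eqref{eq:light} and double counting, $\sigma(\Gamma_{ij})\le r/(\zeta n)$.
If $\gamma\in\Gamma_{ij}$ then \emph{every} member of $\mathcal F_\gamma$ has $\xi_i=j$.
Indeed, a tuple with $\xi_i\ne j$ shares a coordinate with at most $(d-1)L^{d-2}<\zeta L^{d-1}$ tuples whose $i$th coordinate is $j$.
As $L^{d-2}<\zeta L^{d-1}$, it follows that the kernels are pairwise disjoint.

The \emph{petal} $P_\xi$ is the set of $\gamma\in S(t_\xi)$ lying neither in $\Omega$ nor in any kernel.
Each $\gamma$ lies in at most $d\zeta L^{d-1}$ petals: if $\gamma\in P_\xi$ then every member of $\mathcal F_\gamma$
agrees with $\xi$ in one of $d$ coordinates, and $\gamma$ is in no kernel.
Call $\xi$ \emph{clean} if $P_\xi\cap Z=\varnothing$.

We claim that each of the following holds with probability at least $0.99$.
\begin{enumerate}
\item[(a)] For all $i,j,\xi$, we have $\gamma_{ij}\cdot t_\xi=1$ if and only if $\xi_i=j$.
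\item[(b)] $\sigma_0(\Omega)\le n^{-5/4}$ and $Z\cap\Omega=\varnothing$.
\item[(c)] At most $L/4$ kernels contain more than $M$ points of $Z$.
\item[(d)] In every box $Q_1\times\dots\times Q_d\subseteq[L]^d$ with all $|Q_i|\ge L/4$, at least a $p/2$ proportion of the tuples are clean.
\item[(e)] If $\nu(U^\perp)\ge\frac34$ then for each $i$ at least $L/2$ values of $j$ have $\gamma_{ij}\in U^\perp$.
\end{enumerate}
For (a), all the $d$-tuples used are linearly independent with probability $1-o(1)$.
If $\xi_i\ne j$ then $\gamma_{ij}$ is independent of $t_\xi$, and we apply \eqref{eq:light}.
Both (b) and (c) follow from Markov's inequality, since $\E\,\sigma_0(\Omega)=O(n^{-3/2})$ by \eqref{eq:disjoint},
$\tau=O(n)$, and $\E|Z\cap\Gamma_{ij}|\le R/\zeta$.
For (e) we condition on $Z$, which determines $U$, and apply Chernoff's bound.

For (d) we use the read-$k$ Chernoff bound~\cite{GLSS2015}. It states that if $N$ events, each of probability at least $p$,
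are determined by independent variables, each of which affects at most $k$ of the events,
then the probability that fewer than $pN/2$ of them occur is at most $\exp(-p^2N/2k)$.
Condition on the $\gamma_{ij}$. The events $\{\gamma\in Z\}$ are independent, and each tuple is clean with probability at least $e^{-R}=p$.
Taking $N\ge(L/4)^d$ and $k=d\zeta L^{d-1}$, we see that a given box fails with probability at most $e^{-(d+1)L}$.
There are at most $2^{dL}$ boxes, so the claim follows.

\paragraph{The grid.}
Suppose that \eqref{eq:goal} fails. Then we can fix an outcome in which $\nu(U^\perp)\ge\frac34$ and (a)--(e) all hold.
Let $Q_i$ be the set of $j$ with $\gamma_{ij}\in U^\perp$ and $|Z\cap\Gamma_{ij}|\le M$. By (c) and (e), $|Q_i|\ge L/4$.
For $j\in Q_i$, give the points of $Z\cap\Gamma_{ij}$ distinct labels from $[M]$.
Colour each clean $\xi\in Q_1\times\dots\times Q_d$ by the list of the $d$ label sets of $S(t_\xi)\cap Z\cap\Gamma_{i\xi_i}$, $i\in[d]$.
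There are at most $2^{dM}$ colours, so by (d) some colour class has density at least $p\,4^{-d}2^{-dM-1}$ in $[L]^d$.
By a theorem of Erd\H{o}s~\cite{Erdos1964}, any subset of $[L]^d$ of fixed positive density contains a box with all sides of size $s$, once $L$ is large.
Let $B=B_1\times\dots\times B_d$ be such a box within our colour class.

For $\xi\in B$, the set $S(t_\xi)\cap Z$ avoids $\Omega$ and $P_\xi$, so it lies in $\bigcup_i\Gamma_{i\xi_i}$.
By the colouring, it is a disjoint union $\bigcup_iZ_{i\xi_i}$, where $Z_{ij}\subseteq\Gamma_{ij}$ depends only on $i$ and $j$.
Now the map $w\mapsto S(w)\cap Z$ takes sums to symmetric differences, and its kernel is $W$.
Fix $o\in B$, let $o[i,j]$ be obtained from $o$ by changing the $i$th coordinate to $j\in B_i$, and put $b_{ij}=t_{o[i,j]}+t_o$. Then
\begin{equation}\label{eq:grid}
 t_\xi\equiv t_o+\sum_{i=1}^db_{i\xi_i}\pmod W\qquad\text{for all }\xi\in B.
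\end{equation}

Write $f=g_W$. Consider $b=b_{ij}$ and $b'=b_{i'j'}$ with $i\ne i'$.
By \eqref{eq:grid}, $b\equiv t_\xi+t_{\xi'}$ for any $\xi,\xi'\in B$ that have $i$th coordinates $j$ and $o_i$ and agree elsewhere.
Similarly $b'\equiv t_\psi+t_{\psi'}$. As $s\ge3$, we can choose these tuples so that each of $\xi,\xi'$ is disjoint from each of $\psi,\psi'$.
Hence $S(b)\cap S(b')\cap W^\perp\subseteq\Omega$. By Parseval's identity and (b),
\[
 \E(D_bD_{b'}f)^2\le16\,\sigma_0(\Omega)\le16n^{-5/4}.
\]
By \eqref{eq:grid} and telescoping, for each $\xi\in B$ the function
\[
 x\mapsto f(x+t_\xi)-f(x+t_o)-\sum_{i=1}^dD_{b_{i\xi_i}}f(x+t_o)
\]
is a sum of $\binom d2$ translates of such second differences.
Let $e(x)$ be the maximum of its absolute value over the $s^d$ choices of $\xi$. Then $\E e=O(n^{-5/8})$.

Let $\rho_i(x)$ be the difference between the largest and smallest of the numbers $f(x+t_o+b_{ij})$, $j\in B_i$.
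Choosing $\xi$ to maximise all $d$ summands above, and then to minimise them, we obtain
\[
 \sum_{i=1}^d\rho_i(x)\le\max_{t\in T}f(x+t)-\min_{t\in T}f(x+t)+2e(x).
\]
So some $i$ has $\E\rho_i\le\osc(f)/d+O(n^{-5/8})$.
For $s$ reals in an interval of length $\rho$, the sum of the $\binom s2$ pairwise distances is at most $\rho s^2/4$.
Averaging over pairs, we find distinct $j,j'\in B_i$ such that $w=b_{ij}+b_{ij'}$ satisfies
\[
 \iota_w(f)\le\frac{s}{s-1}\cdot\frac{\E\rho_i}{4}\le\frac{\osc(f)}{4d}+\frac{\eta}{\sqrt n},
\]
where we used $\osc(f)\le2\Lambda/\sqrt n$ and $s-1\ge\Lambda/\eta$.
As $w=t_{o[i,j]}+t_{o[i,j']}\in T+T$, this vector is cheap, and so lies in $U$.
However, $\gamma_{ij}\cdot w=1$ by (a), whereas $\gamma_{ij}\in U^\perp$ as $j\in Q_i$.
This contradiction proves \eqref{eq:goal}, and with it Lemma~\ref{lem:directions}.

\subsection*{Statement on AI use}

The proofs and the text were produced by an AI system (Claude), taking \cite{Keevash2026} as the starting point.

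\end{document}
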